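\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Localized wavelets on compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an epimorphism of a compact abelian group $G$ whose iterated kernels are finite and have dense union. We prove that $(G,A)$ has a localized multiresolution analysis (MRA) if and only if $A$ is positively expansive. In that case we construct orthonormal wavelets which form an unconditional basis of $L^p(G)$, $1<p<\infty$, and a Schauder basis of $L^1(G)$ and $C(G)$. We also answer a question of Bownik and Jahan by constructing such epimorphisms on the infinite dimensional torus, and we show that all of their MRAs have unbounded Lebesgue constants.
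\end{abstract}

\maketitle

\section{Introduction}

Wavelet bases are known on many abelian groups other than $\R^d$. Dahlke \cite{Da} constructed them on locally compact abelian groups with self-similar tiles, Lang \cite{La} on the Cantor dyadic group, and J.~J.~Benedetto and R.~L.~Benedetto \cite{BB} on groups with a compact open subgroup. Skopina \cite{Sk} and Maksimenko and Skopina \cite{MS} developed multiresolution analysis (MRA) on the torus $\T^d$. In these works the dilation is expansive in one sense or another. Orthonormal wavelets can exist without this assumption, but they may behave very differently, as van Velthoven and Voigtlaender \cite{VV} recently showed on $\R^2$.

Bownik and Jahan \cite{BJ} removed the assumption of expansiveness in the compact case. Their dilation is an epimorphism $A$ of a compact abelian group $G$ such that $\ker A$ is finite and $\bigcup_j\ker A^j$ is dense. We call such $A$ \emph{admissible}. They characterized scaling sequences in $L^p(G)$ and proved that every admissible epimorphism has an MRA, and hence an orthonormal wavelet basis of $L^2(G)$. Their general construction has minimal support in frequency and gives no control in space. Classical wavelets are useful because they are localized, which makes them bases of many spaces other than $L^2$. This raises the question of which pairs $(G,A)$ carry wavelets of that quality.

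Our first main result, Theorem \ref{main}, answers this question. We call an MRA \emph{localized} if the translates of its scaling functions have uniformly bounded overlap and the mass of the scaling functions concentrates at a point. No smoothness and no rate of decay are required. We prove that a localized MRA exists if and only if $A$ is positively expansive. In that case there are wavelets which form an unconditional basis of $L^p(G)$, $1<p<\infty$, and a Schauder basis of $L^1(G)$ and $C(G)$. In particular, on $\T^d$ the expansive matrices of \cite{MS} are exactly the admissible matrices that have a localized MRA.

The main point is necessity. On a compact group the scaling functions are not periodizations of a given function, and the low-pass filter is just a function on a countable set, with no continuity. We show that bounded overlap makes the filter the Fourier transform of a finite measure on $\varprojlim\ker A^j$, and that this measure has many atoms. Concentration forces the atoms of its autocorrelation to be homoclinic points, and these determine the algebraic structure of $A$. The last step is related to the work of Lind and Schmidt \cite{LS} on homoclinic points and expansiveness. For sufficiency on $\T^d$, a localized MRA can already be obtained by periodizing the regular scaling functions of Bownik \cite{Bo}. Our construction covers all positively expansive $A$, including those on solenoids and on disconnected groups.

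Our second main result concerns the infinite dimensional torus. Bownik and Jahan asked whether $\T^\N$ has an admissible epimorphism \cite[Problem 2.15]{BJ}. Theorem \ref{torus} shows that it does, with kernel of any order $m\ge2$. The construction adapts an idea of Bartholdi and Sidki \cite{BS} from the theory of self-similar groups. On the other hand, Theorem \ref{lebesgue} shows that on an infinite dimensional group every MRA has unbounded Lebesgue constants. This result needs no localization hypothesis.

Section 2 describes positively expansive epimorphisms, gives examples, and treats $\T^\N$. In Section 3 we define localized MRAs, state the characterization, and prove necessity together with the theorem on Lebesgue constants. In Section 4 we construct the wavelets and prove their basis properties.

\section{Preliminaries}

Throughout, $G$ is a nontrivial compact metrizable abelian group with its Haar probability measure, and $A:G\to G$ is a continuous epimorphism. We write $\Gamma=\widehat G$ additively and put
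\[
H_j=\ker A^j,\qquad m=|H_1|,\qquad B\gamma=\gamma\circ A\quad(\gamma\in\Gamma).
\]
Our standing assumption is that $A$ is admissible. Then $m\ge 2$, $|H_j|=m^j$, and $H_j^\perp=B^j\Gamma$. By duality, an endomorphism $B$ of a countable abelian group $\Gamma$ comes from an admissible epimorphism if and only if
\begin{equation}\label{adm}
B\text{ is injective},\qquad [\Gamma:B\Gamma]<\infty,\qquad \bigcap_{j\ge0}B^j\Gamma=\{0\};
\end{equation}
see \cite[Proposition 2.4]{BJ}. We regard $\Gamma$ as a module over $R=\Z[z]$, with $z$ acting as $B$.

\begin{definition}
The epimorphism $A$ is \emph{positively expansive} if $\bigcap_{k\ge0}A^{-k}U=\{0\}$ for some neighborhood $U$ of $0$. A polynomial $f\in R$ is \emph{expanding} if it has no zeros in the closed unit disc. Nonzero constants are allowed.
\end{definition}

An expanding polynomial $f\ne\pm1$ satisfies $|f(0)|\ge2$. The next proposition is a one-sided version of a standard criterion for expansive automorphisms \cite{Sch}.

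\begin{proposition}\label{pe}
The following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is positively expansive,
\item $\Gamma$ is a finitely generated $R$-module and $f(B)=0$ for some expanding polynomial $f$,
\item there are a compatible invariant metric $|x-y|$ on $G$ and constants $\delta>0$, $\lambda<1$ such that $|x|\le\lambda|Ax|$ whenever $|x|\le\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i). The neighborhood $U$ contains a set $\{x:|\gamma_i(x)-1|<\epsilon,\ 1\le i\le s\}$. A point which annihilates $\sum_iR\gamma_i$ has its orbit in $U$, so $\gamma_1,\dots,\gamma_s$ generate $\Gamma$ over $R$.

Fix $|\zeta|\le1$. We claim that the vectors $(c_i(\zeta))_{i=1}^s$, where $\sum_ic_i(B)\gamma_i=0$ runs over all relations, span $\C^s$. Otherwise there is a nonzero homomorphism $\ell:\Gamma\to\C$ with $\ell(B\gamma)=\zeta\ell(\gamma)$. For small $t\in\C$, the point $x_t\in G$ given by $\gamma(x_t)=\exp(\ii\operatorname{Re}(t\ell(\gamma)))$ has its orbit in $U$. Since $x_t\neq0$ for some small $t$, this contradicts (i).

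Thus some $s$ relations have a determinant which does not vanish at $\zeta$. This determinant annihilates $\Gamma$ by Cramer's rule. Hence the annihilator $I\subset R$ of $\Gamma$ has no common zero in the closed disc. The ideal $I\Q[z]$ has a generator $f\in I$, and this $f$ is expanding. This proves (ii).

Assume (ii), with generators $\gamma_1,\dots,\gamma_s$. Write $f=\sum_lf_lz^l$ and $1/f=\sum_ku_kz^k$. Then $|u_k|\le Cr^k$ for some $r<1$. Fix $\beta\in(r,1)$. For $x\in G$ write $\gamma_i(A^kx)=e^{2\pi\ii t_{i,k}}$ with $t_{i,k}\in(-1/2,1/2]$, and put
\[
|x|=\sum_{i}\sum_{k\ge0}\beta^k|t_{i,k}|=\sum_i|t_{i,0}|+\beta|Ax|.
\]
This defines a compatible invariant metric. The numbers $e_{i,k}=\sum_lf_lt_{i,k+l}$ are integers, and $t_{i,0}=\sum_ku_ke_{i,k}$. Given $n$, we have $e_{i,k}=0$ for all $k<n$ when $x$ is close to $0$. For such $x$,
\[
|t_{i,0}|\le C(r/\beta)^n\sum_k\beta^k|e_{i,k}|\le C'(r/\beta)^n|x|.
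\]
Taking $n$ large gives (iii). Finally, if (iii) holds and $|A^kx|\le\delta$ for all $k$, then $|x|\le\lambda^k\delta$ for all $k$. This gives (i).
\end{proof}

\begin{example}\label{extorus}
On $\T^d$, condition (ii) says that all eigenvalues of the integer matrix $A$ have modulus greater than one. The matrix $\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $2\pm\sqrt2$, is admissible by \cite[Theorem 2.7]{BJ}, but it is not positively expansive.
\end{example}

\begin{example}\label{exsol}
Let $G$ be the solenoid with $\Gamma=\Z[1/3]$. Multiplications by $4/3$, by $2/3$, and by $2$ all satisfy \eqref{adm}. The first is positively expansive. The second is not, because $3z-2$ is not expanding. The third is not either, because $\Gamma$ is then not finitely generated over $R$.
\end{example}

\begin{example}
On the Cantor group $(\Z/N\Z)^\N$ we can take $f=N$, so (ii) reduces to finite generation. It holds for the backward shift. It fails for $N=2$ when $\Gamma$ is the ring of rational functions over $\mathbb F_2$ without a pole at $0$ and $B$ is multiplication by $z$.
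\end{example}

We now solve \cite[Problem 2.15]{BJ}. Bartholdi and Sidki \cite{BS} used division by a transcendental $2$-adic number to obtain a self-similar action of a free abelian group of infinite rank. We use the same device on a larger group, which is invariant under multiplication by that number.

\begin{theorem}\label{torus}
For every $m\ge2$, the torus $\T^\N$ has an admissible epimorphism with $|\ker A|=m$.
\end{theorem}

\begin{proof}
Let $\mathbf Z_m=\varprojlim\Z/m^j\Z$ and fix a prime $p\mid m$. Choose a unit $u\in\mathbf Z_m$ whose image in $\Q_p$ is transcendental, and let $\eta=mu$. Then $\eta$ is not a zero divisor and $\eta\mathbf Z_m=m\mathbf Z_m$. Define $e_n\in\mathbf Z_m$, $n\in\Z$, by
\[
e_{-n}=\eta^n\quad(n\ge0),\qquad e_1=m/\eta,\qquad e_{n+1}=(e_n-a_n)/\eta\quad(n\ge1),
\]
where $a_n\in\{0,\dots,m-1\}$ is the residue of $e_n$ modulo $m$. For $n\ge1$, the image of $e_n$ in $\Q_p$ is an integer polynomial in $\eta^{-1}$ of degree exactly $n$. Hence the $e_n$, $n\in\Z$, are a basis of a free abelian group $\Gamma\subset\mathbf Z_m$. Its dual is $\T^\Z\cong\T^\N$.

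Let $B$ be multiplication by $\eta$. It is injective, and
\[
Be_n=e_{n-1}\quad(n\le0),\qquad Be_1=me_0,\qquad Be_{n+1}=e_n-a_ne_0\quad(n\ge1).
\]
Therefore $B\Gamma$ is a subgroup of $\Gamma$ of index $m$. Finally, $\bigcap_jB^j\Gamma\subset\bigcap_jm^j\mathbf Z_m=\{0\}$, so \eqref{adm} holds.
\end{proof}

\section{Localized MRA and scaling sequences}

Let $T_af=f(\cdot-a)$ and $Df=f\circ A$. The operator $D$ is an isometry of $L^2(G)$, and
\[
D^*f(x)=\frac1m\sum_{Ay=x}f(y),\qquad \widehat{D^*f}(\gamma)=\widehat f(B\gamma),\qquad D^*T_a=T_{Aa}D^*.
\]
The following is \cite[Definition 3.1]{BJ} for $p=2$. The periodization operator used there is $mD^*$.

\begin{definition}
An \emph{MRA} is an increasing sequence $(V_j)_{j\ge0}$ of subspaces of $L^2(G)$ with dense union such that, for all $j$,
\begin{enumerate}[(a)]
\item $V_j$ has a basis of the form $(T_a\varphi_j)_{a\in H_j}$,
\item $DV_j\subset V_{j+1}$ and $D^*V_{j+1}\subset V_j$.
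\end{enumerate}
\end{definition}

We always take the bases in (a) to be orthonormal, and we call $(\varphi_j)$ an \emph{orthonormal scaling sequence}. This is achieved by normalizing $\widehat\varphi_j$ on each coset of $B^j\Gamma$; see \cite[Proposition 4.1]{BJ}. The space $V_0$ consists of constants \cite[Lemma 3.4]{BJ}. A \emph{wavelet basis} of the MRA consists of the constant $1$ and of orthonormal bases
\[
\{T_a\psi_j^\nu:a\in H_j,\ 1\le\nu\le m-1\}
\]
of the spaces $V_{j+1}\ominus V_j$. We list it by increasing $j$, in any order within each scale.

\begin{definition}\label{loc}
An MRA is \emph{localized} if it has an orthonormal scaling sequence with the following two properties.
\begin{enumerate}
\item[L1.] There is a constant $C_0$ such that $\sum_{a\in H_j}|\varphi_j(x-a)|\le C_0m^{j/2}$ for all $j$ and a.e.\ $x$.
\item[L2.] There are points $x_j\in G$ such that $\int_{G\setminus(x_j+U)}|\varphi_j|^2\to0$ for every neighborhood $U$ of $0$.
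\end{enumerate}
\end{definition}

Condition L1 is the analogue of the $\mathcal L^\infty$ condition of Jia and Micchelli \cite{JM}. It says that the maps $c\mapsto m^{-j/2}\sum_ac_aT_a\varphi_j$ are uniformly bounded from $\ell^\infty$ to $L^\infty$. On $\T^d$, with an expansive matrix, both conditions hold for the periodizations of any orthonormal scaling function which is $O((1+|x|)^{-d-\epsilon})$.

Our main result is the following characterization.

\begin{theorem}\label{main}
Let $A$ be an admissible epimorphism of $G$. The following are equivalent:
\begin{enumerate}[(i)]
\item $(G,A)$ has a localized MRA,
\item $A$ is positively expansive,
\item $(G,A)$ has a localized MRA with a wavelet basis which consists of trigonometric polynomials, is an unconditional basis of $L^p(G)$ for all $1<p<\infty$, and is a Schauder basis of $L^1(G)$ and of $C(G)$.
\end{enumerate}
\end{theorem}

The implication (iii)$\Rightarrow$(i) is trivial, and (ii)$\Rightarrow$(iii) is proved in Section 4. In this section we prove (i)$\Rightarrow$(ii), together with the next theorem. Let $P_j$ be the orthogonal projection onto $V_j$, let $K_j(x,y)=\sum_{a\in H_j}\varphi_j(x-a)\overline{\varphi_j(y-a)}$ be its kernel, and put
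\[
\Lambda=\sup_j\int_G\int_G|K_j(x,y)|\,dx\,dy.
\]
Recall that the dimension of $G$ equals $\dim_\Q(\Gamma\otimes\Q)$.

\begin{theorem}\label{lebesgue}
If $G$ is infinite dimensional, then $\Lambda=\infty$ for every admissible $A$ and every MRA. Consequently, no wavelet basis of an MRA is a Schauder basis of $L^1(G)$ or of $C(G)$.
\end{theorem}

We begin with some identities. Condition (b) gives $P_{j+1}D=DP_j$. Hence the numbers $p_j(\gamma)=\|P_j\gamma\|_2^2=m^j|\widehat\varphi_j(\gamma)|^2$ satisfy
\begin{equation}\label{pj}
p_{j+1}(B\gamma)=p_j(\gamma),\qquad p_j(\gamma)\uparrow1\quad\text{as }j\to\infty.
\end{equation}
The function $k_j(x)=\int K_j(x+y,y)\,dy=m^j\langle T_{-x}\varphi_j,\varphi_j\rangle$ satisfies
\begin{equation}\label{kj}
\widehat k_j=p_j,\qquad \|k_j\|_\infty\le m^j,\qquad \|k_j\|_1\le\Lambda.
\end{equation}
If L1 holds, then $\|\varphi_j\|_1\le C_0m^{-j/2}$, and so $\Lambda\le C_0^2$.

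Call $\gamma_1,\dots,\gamma_r\in\Gamma$ \emph{independent} if $\sum_ic_i(B)\gamma_i\ne0$ whenever the polynomials $c_i$ have coefficients in $\{-1,0,1\}$ and are not all zero. The following lemma is a counting argument in the spirit of the Banach space approach to entropy of Glasner and Weiss \cite{GW}.

\begin{lemma}\label{count}
Suppose that $\Lambda<\infty$. Then the lengths of independent sequences in $\Gamma$ are bounded. Moreover, every element of $\Gamma$ is annihilated by a nonzero polynomial in $R$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_r$ be independent, and let $E$ be the set of their $2^r$ subset sums. Put $g(x)=2^{-r}|\sum_{e\in E}e(x)|^2$, so that $0\le g\le2^r$. For a finite set $S$ of nonnegative integers, the characters $\sum_{l\in S}B^le_l$, $e_l\in E$, are distinct. Hence $\int\prod_{l\in S}g\circ A^l=1$, and therefore
\begin{equation}\label{riesz}
\int_G\prod_{l<n}(1+g\circ A^l)=2^n.
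\end{equation}

Choose $j_0$ such that $p_{j_0}\ge1/2$ on $E-E$. The function $u_n=2^{-r}n^{-1}\sum_{l<n}g\circ A^l$ takes values in $[0,1]$. It is the average of the characters $B^l(e-e')$ over $l<n$ and $e,e'\in E$. By \eqref{pj} and \eqref{kj}, $\int k_{n+j_0}u_n\ge1/2$. With $\delta=1/(8\Lambda)$ we get
\[
\tfrac12\le2\delta\Lambda+m^{n+j_0}|\{u_n>2\delta\}|,\qquad\text{so}\qquad |\{u_n>2\delta\}|\ge\tfrac14m^{-n-j_0}.
\]
If $u_n(x)>2\delta$, then $g(A^lx)\ge\delta2^r$ for at least $\delta n$ values of $l<n$. We may assume that $\delta2^r\ge1$. Then \eqref{riesz} gives $\frac14m^{-n-j_0}(\delta2^r)^{\delta n}\le2^n$. Letting $n\to\infty$, we obtain $(\delta2^r)^\delta\le2m$, which bounds $r$.

For $\gamma\in\Gamma$ and large $r$, the sequence $\gamma,2\gamma,\dots,2^r\gamma$ is therefore not independent. A relation gives $c(B)\gamma=0$ with $c=\sum_i2^ic_i$. This polynomial is nonzero, because a nontrivial sum of distinct powers of $2$ with signs is nonzero.
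\end{proof}

\begin{proof}[Proof of Theorem \ref{lebesgue}]
Suppose that $\Lambda<\infty$. By Lemma \ref{count}, $\Gamma\otimes\Q$ is a union of finite dimensional $B$-invariant subspaces. Since it is infinite dimensional, it contains an infinite chain $0=\mathcal V_0\subset\mathcal V_1\subset\cdots$ of invariant subspaces with $\mathcal V_i/\mathcal V_{i-1}\cong\Q[z]/(f_i)$, where $f_i\in R$ is primitive and irreducible. Choose $\gamma_i\in\Gamma$ whose image lies in $\mathcal V_i\setminus\mathcal V_{i-1}$.

The map $f_i(B)$ is not surjective on $\mathcal V_i$, hence not injective. So $f_i(B)\gamma=0$ for some nonzero $\gamma\in\Gamma$. If $f_i(0)=0$, then $f_i=\pm z$, which contradicts the injectivity of $B$. If $f_i(0)=\pm1$, then $\gamma=Bq(B)\gamma$ for some $q\in R$, so $\gamma\in\bigcap_jB^j\Gamma=\{0\}$. Thus $|f_i(0)|\ge2$.

Now let $\sum_{i\le s}c_i(B)\gamma_i=0$ with $c_i\in R$ and $c_s\ne0$. Then $f_s$ divides $c_s$ in $\Q[z]$, and hence in $R$ by Gauss's lemma. So the lowest nonzero coefficient of $c_s$ is divisible by $f_s(0)$. Therefore $\gamma_1,\dots,\gamma_r$ are independent for every $r$, contrary to Lemma \ref{count}.

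If a wavelet basis is a Schauder basis of $L^1(G)$ or $C(G)$, then the $P_j$ are among its partial sum operators, and so they are uniformly bounded. On either space the norm of $P_j$ is at least $\iint|K_j|$. This proves the second assertion.
\end{proof}

The scaling functions at different scales need not be related to each other. The next lemma replaces them by a consistent sequence.

\begin{lemma}\label{stat}
Suppose that L1 holds. There are functions $F_j\in V_j$ such that
\begin{equation}\label{F}
D^*F_{j+1}=F_j,\qquad|\widehat F_j|^2=p_j,\qquad\sum_{a\in H_j}|F_j(x-a)|\le C_0m^j\quad\text{a.e.}
\end{equation}
In particular, $\|F_j\|_1\le C_0$, and $(m^{-j/2}T_aF_j)_{a\in H_j}$ is an orthonormal basis of $V_j$.
\end{lemma}

\begin{proof}
For $n\ge j$ put $F_{j,n}=m^{n/2}(D^*)^{n-j}\varphi_n\in V_j$. By \eqref{pj}, $|\widehat F_{j,n}(\gamma)|^2=p_n(B^{n-j}\gamma)=p_j(\gamma)$. If $A^{n-j}y=x$, then
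\[
\sum_{a\in H_j}|F_{j,n}(x-a)|\le m^{j-n}m^{n/2}\sum_{b\in H_n}|\varphi_n(y-b)|\le C_0m^j.
\]
Each $V_j$ is a finite dimensional subspace of $L^\infty(G)$. Hence, along one subsequence of $n$, every $F_{j,n}$ converges in $L^\infty(G)$. The limits satisfy \eqref{F}. The last assertion follows from $|\widehat F_j|=m^{j/2}|\widehat\varphi_j|$ and $\dim V_j=m^j$.
\end{proof}

For $x\in G$ let
\[
\Omega_x=\{(x_n)_{n\ge0}:x_0=x,\ Ax_{n+1}=x_n\text{ for all }n\}.
\]
This is the inverse limit of the finite sets $A^{-n}\{x\}$. The set $\Omega=\Omega_0$ is a compact group, and the sets $\Omega_x$ are its cosets in the compact group $\bigcup_x\Omega_x$. For a complex measure $\sigma$ on $\Omega_x$, let $\sigma_n$ be its marginal on the $n$-th coordinate and let $\sigma^d$ be its discrete part. We use three standard facts.
\begin{itemize}
\item A consistent sequence of marginals with bounded total variation defines a unique measure.
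\item $(\sigma*\tau)^d=\sigma^d*\tau^d$.
\item If $\chi:\C\to\C$ is continuous and $\chi(t)=o(|t|)$ as $t\to0$, then
\begin{equation}\label{wiener}
\lim_{n\to\infty}\sum_w\chi(\sigma_n(w))=\sum_{\omega\in\Omega_x}\chi(\sigma(\{\omega\})).
\end{equation}
\end{itemize}
Formula \eqref{wiener} holds because, for large $n$, the $n$-th coordinate separates any given finite set of atoms, while all other cylinders have uniformly small mass.

\begin{lemma}\label{filter}
Suppose that L1 holds. There is a complex measure $\theta$ on $\Omega$ such that
\begin{equation}\label{ref}
F_j=\sum_{a\in H_{j+1}}\theta_{j+1}(a)T_aF_{j+1}\qquad\text{for all }j\ge0.
\end{equation}
Let $\tilde\theta(E)=\overline{\theta(-E)}$ and $\mu=\theta*\tilde\theta$. Then
\begin{equation}\label{auto}
\mu_{j+1}(a)=m^{-1}\langle\varphi_j,T_a\varphi_j\rangle\qquad\text{for }a\in H_{j+1}.
\end{equation}
In particular, the restriction of $\mu$ to $\{\omega:\omega_1=0\}$ equals $m^{-1}\delta_0$.
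\end{lemma}

\begin{proof}
Since $V_j\subset V_{j+1}$, equation \eqref{ref} holds with the uniquely determined coefficients $\theta_{j+1}(a)=m^{-j-1}\langle F_j,T_aF_{j+1}\rangle$. By \eqref{F}, $\sum_a|\theta_{j+1}(a)|\le C_0\|F_j\|_1\le C_0^2$. Applying $D^*$ to \eqref{ref} at scale $j+1$ and using uniqueness, we get $\theta_{j+1}(a)=\sum_{Ab=a}\theta_{j+2}(b)$. So these coefficients are the marginals of a measure $\theta$.

By \eqref{ref} and orthogonality, $\langle F_j,T_aF_j\rangle=m^{j+1}\mu_{j+1}(a)$. Since $|\widehat F_j|=m^{j/2}|\widehat\varphi_j|$, the left side equals $m^j\langle\varphi_j,T_a\varphi_j\rangle$. This proves \eqref{auto}. Finally, $\omega_1=0$ if and only if $\omega_{j+1}\in H_j$, and on $H_j$ formula \eqref{auto} reads $\mu_{j+1}=m^{-1}\delta_0$.
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{atoms}
Suppose that L1 holds. Then the elements $\omega_1$, where $\omega$ runs over the atoms of $\mu$, generate $H_1$.
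\end{lemma}

\begin{proof}
We construct a nonzero integrable solution of the refinement equation for the discrete part $\theta^d$. We then show that no such solution exists if the conclusion fails.

Choose Borel representatives of the $F_j$. Images and preimages of null sets under $A$ are null. Hence there is a null set $N=A^{-1}N$ outside of which the pointwise relations in \eqref{F} and \eqref{ref} hold for all $j$. We only consider points outside $N$.

For $j\ge0$ and $x\in G$, consider the functions
\[
w\mapsto m^{-n}F_{j+n}(w),\qquad w\in A^{-n}\{x\},\quad n\ge0.
\]
By \eqref{F} they are consistent and have total variation at most $C_0m^j$. So they are the marginals of a measure $\Phi_{j,x}$ on $\Omega_x$. Their total variations increase with $n$, and therefore
\[
\int_G\|\Phi_{j,x}\|\,dx=\lim_{n\to\infty}\|F_{j+n}\|_1\le C_0.
\]
Define $E_j(x)=\Phi^d_{j,x}(\Omega_x)$. This function is measurable: apply \eqref{wiener} with $\chi(t)=t\min(1,|t|/\epsilon)$ and let $\epsilon\to0$. Moreover, $\|E_j\|_1\le C_0$.

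\smallskip
\emph{Step 1. Not all $E_j$ vanish.} By \eqref{wiener} and bounded convergence,
\[
\int_G\sum_{\omega\in\Omega_x}|\Phi_{0,x}(\{\omega\})|^2dx
=\lim_{n\to\infty}\int_Gm^{-2n}\sum_{A^nw=x}|F_n(w)|^2dx
=\lim_{n\to\infty}m^{-n}\|F_n\|_2^2=1.
\]
Thus $\Phi_{0,x}^d\ne0$ on a set of positive measure. After the first $j$ coordinates are deleted, the restriction of $\Phi_{0,x}$ to the cylinder $\{x_j=w\}$ becomes $m^{-j}\Phi_{j,w}$. So the $j$-th marginal of $\Phi^d_{0,x}$ is $w\mapsto m^{-j}E_j(w)$. Hence some $E_j$ is a nonzero element of $L^1(G)$.

\smallskip
\emph{Step 2. The refinement equation for $E_j$.} For $a\in H_{j+1}$, let $\theta^a$ be the image of the restriction of $\theta$ to $\{\omega_{j+1}=a\}$ under the injective map $\omega\mapsto(\omega_{j+1+n})_{n\ge0}$. It is a measure on $\Omega_a$, and
\[
\Phi_{j,x}=\sum_{a\in H_{j+1}}\theta^a*\Phi_{j+1,x-a}.
\]
Indeed, the equality of the $n$-th marginals is \eqref{ref} at scale $j+n$. Taking the total mass of the discrete parts gives $E_j=\sum_a(\theta^d)_{j+1}(a)T_aE_{j+1}$. Let $\vartheta$ be the supremum of $|\widehat{\theta^d}|$ over the characters of $\Omega$. Since $\omega\mapsto\gamma(\omega_{j+1})$ is such a character, we obtain
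\[
|\widehat E_j(\gamma)|\le\vartheta|\widehat E_{j+1}(\gamma)|\le\dots\le\vartheta^nC_0\qquad\text{for all }n.
\]
By Step 1, $\vartheta\ge1$.

\smallskip
\emph{Step 3.} We have $\widehat{\mu^d}=|\widehat{\theta^d}|^2\ge0$. Regard each $\rho\in\widehat{H_1}$ as the character $\omega\mapsto\rho(\omega_1)$ of $\Omega$. By the last assertion of Lemma \ref{filter}, every character $\chi$ of $\Omega$ satisfies
\[
\sum_{\rho\in\widehat{H_1}}\widehat{\mu^d}(\chi\rho)=m\int_{\{\omega_1=0\}}\overline\chi\,d\mu^d=1.
\]
If the conclusion of the lemma fails, then some nontrivial $\rho$ equals $1$ at all atoms of $\mu$. Then $\widehat{\mu^d}(\chi\rho)=\widehat{\mu^d}(\chi)$, so $\widehat{\mu^d}(\chi)\le1/2$ for all $\chi$. This gives $\vartheta^2\le1/2$, which contradicts Step 2.
\end{proof}

\begin{lemma}\label{homo}
Suppose that L1 and L2 hold. Then every atom $\omega$ of $\mu$ is homoclinic, that is, $\omega_j\to0$ in $G$.
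\end{lemma}

\begin{proof}
By \eqref{auto}, $\langle\varphi_j,T_{\omega_{j+1}}\varphi_j\rangle\to m\mu(\{\omega\})\ne0$. Let $U$ be a neighborhood of $0$. If $a\notin U-U$, then $x$ and $x-a$ cannot both lie in $x_j+U$. Hence
\[
|\langle\varphi_j,T_a\varphi_j\rangle|\le2\bigg(\int_{G\setminus(x_j+U)}|\varphi_j|^2\bigg)^{1/2}.
\]
By L2, $\omega_{j+1}\in U-U$ for all large $j$.
\end{proof}

It remains to turn homoclinic points into algebraic information. We use generating functions, as in the classical theory of Pisot numbers.

\begin{proof}[Proof of Theorem \ref{main}, (i)$\Rightarrow$(ii)]
By Lemmas \ref{atoms} and \ref{homo}, there are homoclinic points $\omega^{(1)},\dots,\omega^{(s)}\in\Omega$ such that the $\omega^{(i)}_1$ generate $H_1$. The map $A^{n-1}:H_n\to H_1$ has kernel $H_{n-1}$ and sends $\omega^{(i)}_n$ to $\omega^{(i)}_1$. By induction, the $\omega^{(i)}_j$ with $j\le n$ generate $H_n$. So the points $\omega_j^{(i)}$ together generate a dense subgroup of $G$.

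Let $\mathcal C$ be the $R$-module of real power series whose coefficients tend to $0$. For $\gamma\in\Gamma$ we can write $\gamma(\omega_j^{(i)})=e^{2\pi\ii t_j}$ with $t_j\to0$. The class
\[
\tau_i(\gamma)=\sum_{j\ge0}t_jz^j\in\mathcal C/R
\]
does not depend on the choice of the $t_j$. It is additive in $\gamma$, and $\tau_i(B\gamma)=z\tau_i(\gamma)$. By the density just proved,
\[
\tau=(\tau_1,\dots,\tau_s):\Gamma\to(\mathcal C/R)^s
\]
is an injective homomorphism of $R$-modules.

Since $\Lambda\le C_0^2$, Lemma \ref{count} shows that each $\tau_i(\gamma)$ is annihilated by a nonzero polynomial. So it is represented by a rational function $t=g/f$, where $f$ and $g$ are coprime in the unique factorization domain $R$. Its annihilator is then $(f)$. The Taylor coefficients of $t$ tend to $0$. Hence $t$ is analytic in the open disc, and $(1-r)t(r\zeta)\to0$ as $r\uparrow1$ for $|\zeta|=1$. Thus $t$ has no pole in the closed disc, and $f$ is expanding. Taking least common multiples, we conclude that the annihilator of any finite subset of $\Gamma$ is generated by an expanding polynomial.

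We claim that one expanding polynomial annihilates all of $\Gamma$. Put $f_0=1$. As long as possible, choose $\gamma_r$ with $f_{r-1}(B)\gamma_r\ne0$, and let $f_r$ generate the annihilator of $\{\gamma_1,\dots,\gamma_r\}$. Then $q_r=f_r/f_{r-1}\in R$ is expanding and $q_r\neq\pm1$, so $|q_r(0)|\ge2$. Suppose that $\sum_{i\le r}c_i(B)\gamma_i=0$ with $c_r\ne0$. Then $f_{r-1}c_r$ annihilates $\gamma_1,\dots,\gamma_r$, so $q_r$ divides $c_r$. Hence the lowest nonzero coefficient of $c_r$ is not $\pm1$. This shows that the chosen sequence is independent. By Lemma \ref{count} the process stops, which proves the claim.

So $f(B)=0$ for an expanding $f$. The elements of $\mathcal C/R$ annihilated by $f$ form the cyclic module generated by $1/f$. Thus $\Gamma$ embeds in a finitely generated $R$-module. Since $R$ is Noetherian, $\Gamma$ is finitely generated. By Proposition \ref{pe}, $A$ is positively expansive.
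\end{proof}

In particular, the matrix in Example \ref{extorus} and the last two maps in Example \ref{exsol} have no localized MRA. For Haar systems, localization is automatic.

\begin{corollary}
If $(G,A)$ has an MRA with an orthonormal scaling sequence of the form $\varphi_j=m^{j/2}\mathbf 1_{Q_j}$, then $A$ is positively expansive.
\end{corollary}

\begin{proof}
The translates $Q_j+a$, $a\in H_j$, are essentially disjoint, so L1 holds. The probability measures $\sigma^{(j)}=|\varphi_j|^2dx$ satisfy $|\widehat{\sigma^{(j)}}|^2=p_j\to1$. Hence $\int\sigma^{(j)}(x+U)\,d\sigma^{(j)}(x)\to1$ for every open neighborhood $U$ of $0$. A diagonal argument gives points $x_j$ as in L2.
\end{proof}

Our proof uses both L1 and L2, and we do not know whether L2 is needed.

\begin{problem}
Does the existence of an MRA satisfying only L1, or only $\Lambda<\infty$, imply that $A$ is positively expansive?
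\end{problem}

\section{Construction of localized wavelets}

In this section $A$ is admissible and positively expansive, and we prove the implication (ii)$\Rightarrow$(iii) of Theorem \ref{main}. We lift $A$ to an automorphism of a locally compact group, construct wavelets of Meyer type \cite{Me} on that group, and periodize them.

\begin{lemma}\label{cover}
There are a locally compact abelian group $\cG$, an automorphism $\alpha$ of $\cG$, and a continuous open epimorphism $\pi:\cG\to G$ with discrete kernel $L$ such that $\pi\alpha=A\pi$ and $\alpha^{-n}\to0$ uniformly on compact sets. Moreover, there is a compact symmetric neighborhood $\cB$ of $0$ on which $\pi$ is injective and which satisfies $\alpha^{-1}\cB\subset\cB$.
\end{lemma}

\begin{proof}
Use the metric and the constants of Proposition \ref{pe}(iii). Let $\cG$ be the group of sequences $x=(x_n)_{n\ge0}$ in $G$ with $Ax_{n+1}=x_n$ and $x_n\to0$. Give it the invariant metric $\|x\|=\sup_n|x_n|$, and put $\pi(x)=x_0$ and $\alpha(x)=(Ax_0,x_0,x_1,\dots)$. Then $\alpha$ is a topological automorphism, $\|\alpha^{-1}x\|\le\|x\|$, and $\|\alpha^{-n}x\|\to0$. The convergence is uniform on compact sets by equicontinuity.

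If $\|x\|\le\delta$, then $|x_{n+1}|\le\lambda|x_n|$ for all $n$, so $\|x\|=|x_0|$. Since $A$ is open, there is $\delta_1\le\delta$ such that every $y$ with $|y|\le\delta_1$ has a preimage $y'$ with $|y'|\le\delta$. Then $|y'|\le\lambda|y|$. Iterating, we find $x\in\cG$ with $\pi(x)=y$ and $\|x\|=|y|$. So $\pi$ maps $\cB=\{\|x\|\le\delta_1/2\}$ isometrically onto a closed ball in $G$. Hence $\cG$ is locally compact, $\pi$ is open, and $L$ is discrete.

The image $G'=\pi(\cG)$ is an open subgroup with $AG'=G'$. The map induced by $A$ on the finite group $G/G'$ is surjective, hence injective. So $G'$ contains every $H_j$, and therefore $G'=G$.
\end{proof}

We have $H_j=\pi(\alpha^{-j}L)$ and $[L:\alpha L]=m$. Normalize Haar measure on $\cG$ so that $L$ has covolume one. Then $\alpha$ multiplies measure by $m$.

We use a theorem of Siebert \cite[Proposition 4.2 and Corollary 2.4]{Si}: a locally compact group with a contractive automorphism is the direct product of a simply connected nilpotent Lie group and a totally disconnected group, both invariant under the automorphism. Thus
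\[
\cG=\R^d\times Y,\qquad\alpha=\alpha_1\times\alpha_2,
\]
where $d\ge0$, $Y$ is totally disconnected, and $\alpha_1$ is an expansive real matrix. If $Y_0$ is a compact open subgroup of $Y$, then every compact subset of $Y$ lies in $\alpha_2^nY_0$ for large $n$. Hence $\widehat Y$ is also totally disconnected.

Let $\cX=\R^d\times\widehat Y$ be the dual of $\cG$. We identify $\Gamma$ with the discrete cocompact subgroup $L^\perp\subset\cX$, and we extend $B$ to the automorphism $B\xi=\xi\circ\alpha$ of $\cX$. By duality, $B^{-n}\to0$ uniformly on compact sets.

A function on $\cX$ is \emph{smooth} if it is locally a $C^\infty$ function of the first coordinate alone. If $\widehat\psi$ is smooth and compactly supported, then $\psi$ is a \emph{Schwartz--Bruhat function}. This means that it is a finite sum of products of a Schwartz function on $\R^d$ and a locally constant, compactly supported function on $Y$. For such $\psi$, the function $\sum_{\ell\in L}|\psi(\cdot+\ell)|$ is bounded.

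The band-limited scaling functions of \cite{BSp} are obtained by smoothing a suitable fundamental domain of the lattice. We avoid the need for such a domain by choosing the filter with the help of a Lyapunov function on $\cX/\Gamma$. For $\Gamma$-periodic functions put
\[
[F,F'](\xi)=\sum_{\eta\in B^{-1}\Gamma/\Gamma}F(\xi+\eta)\overline{F'(\xi+\eta)}.
\]

\begin{lemma}\label{meyer}
There is a smooth $\Gamma$-periodic function $M\ge0$ on $\cX$ with $[M,M]=1$ and $M=1$ near $0$, such that
\[
\widehat\varphi(\xi)=\prod_{n\ge1}M(B^{-n}\xi)
\]
is smooth, has compact support, and satisfies $\sum_{\gamma\in\Gamma}\widehat\varphi(\xi+\gamma)^2=1$ for all $\xi$.
\end{lemma}

\begin{proof}
Take a continuous function $b:\cX\to[0,1]$ which vanishes near $0$ and equals $1$ outside a compact set $X_0$. Define
\[
\varrho(\xi)=\sum_{n\in\Z}2^nb(B^{-n}\xi),\qquad h(\xi)=\min_{\gamma\in\Gamma}\varrho(\xi+\gamma).
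\]
The function $\varrho$ is continuous, $\varrho(0)=0$, and $\varrho(B\xi)=2\varrho(\xi)$. If $\varrho(\xi)<2^n$, then $\xi\in B^nX_0$. So the sets $\{\varrho\le t\}$, $t>0$, are compact and form a base of neighborhoods of $0$. Hence $h$ is continuous, bounded, and $\Gamma$-periodic. It vanishes exactly on $\Gamma$, and it equals $\varrho$ near $0$. Consider the $\Gamma$-periodic set
\[
O=\Gamma\cup\{\xi:h(\xi)<\tfrac34h(B\xi)\}.
\]
It is open, because $h(\xi)=\frac12h(B\xi)$ near $0$. It is disjoint from a neighborhood of each $\eta\in B^{-1}\Gamma\setminus\Gamma$, because $h(\eta)>0=h(B\eta)$.

We also have $O+B^{-1}\Gamma=\cX$. Indeed, given $\xi$, choose $\gamma\in\Gamma$ with $\varrho(B\xi+\gamma)=h(B\xi)$. Then $\xi'=\xi+B^{-1}\gamma$ satisfies $h(\xi')\le\varrho(\xi')=\frac12h(B\xi')$, so $\xi'\in O$.

By compactness of $\cX/\Gamma$, there is a smooth $\Gamma$-periodic function $g\ge0$ which vanishes outside $O$ and satisfies $[g,g]>0$ everywhere. Put $M=g/[g,g]^{1/2}$. Then $[M,M]=1$, and $M=1$ near $0$. The product defining $\widehat\varphi$ is locally finite, so $\widehat\varphi$ is smooth.

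Choose $\epsilon>0$ such that $M=1$ on $\{\varrho\le\epsilon\}$ and no two distinct points of $\{\varrho\le2\epsilon\}$ are congruent modulo $\Gamma$. Choose $n_0$ with $(3/4)^{n_0}\max h\le\epsilon$. Let
\[
\Pi(\xi)=\prod_{n=1}^{n_0}M(B^{-n}\xi),\qquad X_1=\{\xi:\varrho(B^{-n_0}\xi)\le\epsilon\}.
\]
We claim that $\widehat\varphi=\Pi\mathbf 1_{X_1}$. On $X_1$ all factors with $n>n_0$ equal $1$. So it suffices to show that $\widehat\varphi(\xi)\ne0$ implies $\xi\in X_1$.

If $\widehat\varphi(\xi)\ne0$, then $B^{-n}\xi\in O$ for all $n\ge1$, so $h(B^{-n}\xi)\le(3/4)^nh(\xi)$. Thus, for $n\ge n_0$, we can write $B^{-n}\xi=\gamma_n+\zeta_n$ with $\gamma_n\in\Gamma$ and $\varrho(\zeta_n)\le\epsilon$. The points $\zeta_n$ and $B\zeta_{n+1}$ are congruent modulo $\Gamma$, hence equal. So $\gamma_n=B\gamma_{n+1}$ for all $n\ge n_0$, and \eqref{adm} gives $\gamma_{n_0}=0$. This proves the claim. In particular, $\widehat\varphi$ has compact support.

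The function $\Pi$ is $B^{n_0}\Gamma$-periodic. If $\Pi(\xi)\ne0$, then $h(B^{-n_0}\xi)\le\epsilon$, so the coset $\xi+B^{n_0}\Gamma$ meets $X_1$ in exactly one point. Therefore
\[
\sum_{\gamma\in\Gamma}\widehat\varphi(\xi+\gamma)^2=\sum_{\gamma\in\Gamma/B^{n_0}\Gamma}\Pi(\xi+\gamma)^2=1,
\]
where the last equality follows by applying $[M,M]=1$ successively $n_0$ times.
\end{proof}

We obtain the high-pass filters by a Householder reflection, as in \cite[Section 4]{BJ}. Let $\ell_0=0,\ell_1,\dots,\ell_{m-1}$ represent $L/\alpha L$, and put $e_\nu(\xi)=m^{-1/2}\xi(\ell_\nu)$. Since $B^{-1}\Gamma/\Gamma$ is the dual of $L/\alpha L$, we have $[e_\nu,e_{\nu'}]=\delta_{\nu,\nu'}$. Since $[M,e_0]\ge0$, we can define smooth $\Gamma$-periodic functions
\[
M_0=M,\qquad M_\nu=e_\nu-\frac{[e_\nu,M]}{1+[M,e_0]}(M+e_0)\quad(1\le\nu\le m-1).
\]
The reflection in the hyperplane orthogonal to $M+e_0$ sends $e_0$ to $-M_0$, and it sends $e_\nu$ to $M_\nu$ for $\nu\ge1$. Hence $[M_\nu,M_{\nu'}]=\delta_{\nu,\nu'}$.

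Define Schwartz--Bruhat functions $\psi^0=\varphi,\psi^1,\dots,\psi^{m-1}$ on $\cG$ by
\[
\widehat{\psi^\nu}(\xi)=M_\nu(B^{-1}\xi)\widehat\varphi(B^{-1}\xi).
\]
Splitting $\Gamma$ into cosets of $B\Gamma$ and using Lemma \ref{meyer}, we get
\begin{equation}\label{orth}
\sum_{\gamma\in\Gamma}\widehat{\psi^\nu}(\xi+\gamma)\overline{\widehat{\psi^{\nu'}}(\xi+\gamma)}=[M_\nu,M_{\nu'}](B^{-1}\xi)=\delta_{\nu,\nu'}.
\end{equation}
Finally, for $j\ge0$ define functions on $G$ by
\begin{equation}\label{per}
\psi_j^\nu(\pi x)=m^{j/2}\sum_{\ell\in L}\psi^\nu(\alpha^j(x+\ell)),\qquad\varphi_j=\psi_j^0.
\end{equation}
Their Fourier coefficients are $m^{-j/2}\widehat{\psi^\nu}(B^{-j}\gamma)$, so they are trigonometric polynomials.

\begin{proposition}\label{basis}
The spaces $V_j=\operatorname{span}\{T_a\varphi_j:a\in H_j\}$ form a localized MRA. The functions $1$ and $T_a\psi_j^\nu$, where $j\ge0$, $a\in H_j$, and $\nu\ge1$, form a wavelet basis of this MRA. It is a Schauder basis of $L^1(G)$ and of $C(G)$.
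\end{proposition}

\begin{proof}
By \eqref{orth}, for fixed $j$ the functions $T_a\psi_j^\nu$, $a\in H_j$, $0\le\nu\le m-1$, are orthonormal. The space $V_j$ consists of the functions with Fourier coefficients $c(\gamma)\widehat\varphi(B^{-j}\gamma)$, where $c$ is $B^j\Gamma$-periodic. From this description, $DV_j\subset V_{j+1}$, $D^*V_{j+1}\subset V_j$, and $T_a\psi_j^\nu\in V_{j+1}$. By counting dimensions, the above functions form a basis of $V_{j+1}$. For each $\gamma\in\Gamma$ and all large $j$, we have $\|P_j\gamma\|_2=\widehat\varphi(B^{-j}\gamma)=1$. So $\bigcup_jV_j$ is the space of all trigonometric polynomials. Thus we have an MRA and a wavelet basis.

By \eqref{per},
\begin{equation}\label{size}
\sum_{a\in H_j}|\psi_j^\nu(\pi x-a)|\le m^{j/2}\sum_{\ell\in L}|\psi^\nu(\alpha^jx+\ell)|\le Cm^{j/2},\qquad\|\psi_j^\nu\|_1\le Cm^{-j/2}.
\end{equation}
This gives L1. For a neighborhood $U$ of $0$ in $G$,
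\[
\int_{G\setminus U}|\varphi_j|^2\le Cm^{j/2}\int_{G\setminus U}|\varphi_j|\le C\int_{\cG\setminus\alpha^j\pi^{-1}U}|\varphi|\to0,
\]
which gives L2.

Every partial sum operator of the wavelet basis has a kernel bounded in modulus by $\sum_{\nu=0}^{m-1}\sum_{a\in H_j}|\psi_j^\nu(x-a)\psi_j^\nu(y-a)|$ for some $j$. By \eqref{size}, these operators are uniformly bounded on $L^1(G)$ and on $C(G)$. Trigonometric polynomials are dense in both spaces, so the last assertion follows.
\end{proof}

The following theorem completes the proof of Theorem \ref{main}.

\begin{theorem}
The wavelet basis of Proposition \ref{basis} is an unconditional basis of $L^p(G)$ for every $1<p<\infty$.
\end{theorem}

\begin{proof}
Let $|\epsilon_{j,\nu,a}|\le1$, with only finitely many nonzero terms. Let $S$ be the operator with kernel $Q=\sum_{j\ge0}Q_j$, where
\[
Q_j(x,y)=\sum_{\nu\ge1}\sum_{a\in H_j}\epsilon_{j,\nu,a}\psi_j^\nu(x-a)\overline{\psi_j^\nu(y-a)}.
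\]
It suffices to bound $S$ on $L^p(G)$ independently of the coefficients. By duality we may assume that $1<p\le2$. Clearly $\|S\|_{L^2\to L^2}\le1$.

For $n\in\Z$ put $\cB_n=\alpha^{-n}\cB$ and $U_n=\pi(\cB_n)$. The sets $U_n$ decrease and form a base of neighborhoods of $0$. We have $|U_n|=m^{-n}|\cB|$ for $n\ge0$, and $U_n=G$ for large negative $n$. There is $n_1\ge1$ such that $U_n+U_n\subset U_{n-n_1}$ for all $n$. Hence the quasi-metric $\rho(x,y)=\inf\{m^{-n}:x-y\in U_n\}$ makes $G$ a space of homogeneous type.

We apply the Calder\'on--Zygmund theorem of Coifman and Weiss \cite[Chapter III, Theorem 2.4]{CW}. It states that an operator with a square integrable kernel $Q$ on such a space is bounded on $L^p$, $1<p\le2$, with a bound depending only on $p$, the space, the $L^2$ operator norm, and the constants in H\"ormander's condition. So it suffices to prove that
\begin{equation}\label{horm}
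\int_{x-y\notin U_{n-n_1}}|Q(x,y)-Q(x,y')|\,dx\le C\qquad\text{whenever }y-y'\in U_n.
\end{equation}

Choose $\kappa<1$ with $\|\alpha_1^{-k}\|\le C\kappa^k$ for $k\ge0$. Each $\psi=\psi^\nu$ satisfies, for all $k\ge0$ and $u\in\cG$,
\begin{align}
\sum_{\ell\in L}|\psi(u-\ell)-\psi(u'-\ell)|&\le C\kappa^k\qquad\text{if }u-u'\in\cB_k,\label{e1}\\
\int_{\cG\setminus\cB_{-k}}\sum_{\ell\in L}|\psi(u+v-\ell)\psi(u-\ell)|\,dv&\le C\kappa^k.\label{e2}
\end{align}
Both left sides are uniformly bounded, so we only need to consider large $k$. In \eqref{e1}, the first coordinate of $u-u'$ is $O(\kappa^k)$, and the second lies in an open subgroup under which $\psi$ is invariant. So \eqref{e1} follows from the mean value theorem. In \eqref{e2}, the sum is at most $C(1+|v_1|)^{-d-1}\mathbf 1_{Y'}(v_2)$ for a compact set $Y'\subset Y$. The set $\cB_{-k}$ contains $\{|v_1|\le c\kappa^{-k}\}\times Y'$ for large $k$, and \eqref{e2} follows.

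By \eqref{per}, $Q_j(\pi x,\pi y)=\sum_{\ell'\in L}\mathcal Q_j(x+\ell',y)$, where
\[
\mathcal Q_j(x,y)=m^j\sum_{\nu\ge1}\sum_{\ell\in L}\epsilon_{j,\nu,\pi(\alpha^{-j}\ell)}\psi^\nu(\alpha^jx-\ell)\overline{\psi^\nu(\alpha^jy-\ell)}.
\]
Lift the integrals to $\cG$ and change variables by $\alpha^j$. Then \eqref{e1} and \eqref{e2} give, respectively,
\begin{align*}
\int_G|Q_j(x,y)-Q_j(x,y')|\,dx&\le C\kappa^{n-j}&&\text{if }j\le n\text{ and }y-y'\in U_n,\\
\int_{x-y\notin U_n}|Q_j(x,y)|\,dx&\le C\kappa^{j-n}&&\text{if }j>n.
\end{align*}
On the domain of integration in \eqref{horm}, neither $x-y$ nor $x-y'$ lies in $U_n$. We sum the first estimate over $0\le j\le n$, and the second, for both $y$ and $y'$, over $j>n$. This proves \eqref{horm}.
\end{proof}

\end{document}
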